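\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Fact}[Lemma]{Fact}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem*{Question*}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Infinite multiplicity of degenerate principal series
representations via convergent integrals}
\author{Claude}
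\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an algebraic subgroup of a real reductive group $G$. By a theorem
of T.~Kobayashi and T.~Oshima, $C^{\infty}(G/H)$ has finite multiplicities
when a minimal parabolic subgroup has finitely many orbits on $G/H$.
T.~Tauchi showed that the analogous statement fails for a maximal parabolic
subgroup of $SL(2n,\R)$. We give a short elementary proof of his theorem.
After a change of the circle subgroup in his example, the intertwining
operators are given by convergent integrals, and neither distribution kernels
nor analytic continuation are needed. The proof applies to $SL(N,\R)$ for all
$N\geq 4$. For $N\geq 6$ it covers every inducing character, including those
with a sign.
\end{abstract}
{\bf MSC2020;} primary 22E46; secondary 22E45, 53C30.

\section{Introduction}
Throughout, $G$ denotes a real reductive algebraic group and $H$ an algebraic
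subgroup. The orbits of a minimal parabolic subgroup $P$ decide whether the
multiplicities in the function spaces on $G/H$ are finite.

\begin{Fact}[{\cite[Theorem A]{KO}, \cite[Theorem 2.2]{Bien}}]
\label{KO}
Each of the following conditions implies the other two:
\begin{enumerate}[(i)]
\item $\Hom_{G}(\pi,C^{\infty}(G/H,\tau))$ is finite-dimensional whenever
$\pi$ is an irreducible smooth admissible Fr\'echet representation of $G$ of
moderate growth and $\tau$ is an irreducible finite-dimensional algebraic
representation of $H$.
\item Some $P$-orbit on $G/H$ is open.
\item $H\backslash G/P$ is a finite set.
\end{enumerate}
\end{Fact}

Here $C^{\infty}(G/H,\tau)$ is the smoothly induced representation, and
$\Hom_{G}$ consists of continuous intertwining operators. The equivalence of
(i) and (ii) is due to T.~Kobayashi and T.~Oshima. That of (ii) and (iii)
rests on work of B.~Kimelfeld and T.~Matsuki. All three conditions have
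versions for an arbitrary parabolic subgroup $Q$.

\begin{Definition}[cf.\ {\cite[Definition 6.6]{Kob}, \cite{T1}}]
Condition (i$_{Q}$) is (i) with $\pi$ restricted to subquotients of
$C^{\infty}(G/Q,\sigma)$, where $\sigma$ runs over the irreducible
finite-dimensional representations of $Q$. Conditions (ii$_{Q}$) and
(iii$_{Q}$) are (ii) and (iii) with $Q$ in place of $P$.
\end{Definition}

Kobayashi proved that (i$_{Q}$) implies (ii$_{Q}$)
\cite[Corollary 6.8]{Kob}. In the opposite direction, (i$_{Q}$) holds when
the complexified double coset space $H_{\C}\backslash G_{\C}/Q_{\C}$ is finite
\cite{T3}; see also \cite{AG}. This leaves the case of real orbits.

\begin{Question*}
Is (iii$_{Q}$) sufficient for (i$_{Q}$)?
\end{Question*}

T.~Tauchi \cite{T1} showed that it is not. His main theorem is the case
$N=2n$ of the following statement, of which we give a simpler proof.

\begin{Theorem}
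\label{Main}
Let $G=SL(N,\R)$ with $N\geq 4$, and let $Q$ be a maximal parabolic subgroup
with $G/Q\simeq\R\PP^{N-1}$. Then $G$ has an algebraic subgroup $H$ such that
\begin{enumerate}[1)]
\item $\#(H\backslash G/Q)\leq 4$,
\item $\dim\Hom_{G}(C^{\infty}(G/Q,\chi),C^{\infty}(G/H))=\infty$ for at
least one one-dimensional representation $\chi$ of $Q$.
\end{enumerate}
When $N\geq 6$, the same $H$ has the stronger property
\begin{enumerate}[2')]
\item $\dim\Hom_{G}(C^{\infty}(G/Q,\chi),C^{\infty}(G/H))=\infty$ for every
one-dimensional representation $\chi$ of $Q$.
\end{enumerate}
\end{Theorem}

Since $C^{\infty}(G/Q,\chi)$ has finite length, 2) shows that one of its
irreducible subquotients violates (i$_{Q}$).

The proof in \cite{T1} uses a group of $n\times n$ matrices over a Clifford
algebra. It passes to distribution kernels by a result of Kobayashi and
B.~Speh \cite{KS}, and applies the powers of a complex vector field $D$ to a
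distribution obtained by analytic continuation in the parameter of $\chi$.
The basic example is also described in \cite{T2}, and H.~Ochiai \cite{O}
has studied it by means of $\mathcal{D}$-modules.

We keep Tauchi's vector field $D$ and the unipotent part of his group for
$n=3$, but we change the circle subgroup so that it no longer fixes $D$. To
obtain an invariant, $D^{l}$ must then be paired with an $l$-th Fourier
coefficient. This coefficient decays faster as $l$ grows, so for any given
$\chi$ the resulting integrals converge for all large $l$. No poles occur,
and linear independence can be read off from explicit test functions.
Invariance comes down to three commutation relations, and larger $N$ are
reached by restricting functions to a subspace.

\begin{Remark}
For $N=4$ the group and the invariants below are those of \cite{T1}, written
in other coordinates. Checking invariance with differential operators is
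close in spirit to the viewpoint of \cite{O}. The effect of a large angular
frequency on the poles of homogeneous distributions on $\C$ is classical
\cite[Appendix B]{GS}. The change of the circle also makes 2') true for the
characters involving a sign; see Remark \ref{sign}. None of the results
quoted in this introduction is used in the proof.
\end{Remark}

Section \ref{Reduction} reduces Theorem \ref{Main} to finding invariant
functionals on homogeneous functions. Section \ref{Notation} introduces the
integrals and proves their convergence. Section \ref{Construction} defines
$H$ and completes the proof.

\section{Reduction to invariant functionals}
\label{Reduction}
Let $V$ be a real Euclidean space, and let $\mu\in\C$ and $\ve\in\{0,1\}$.
We put
\begin{align*}
I_{V}(\mu)&:=\{\phi\in C^{\infty}(V\setminus\{0\})\mid
\phi(rv)=r^{\mu}\phi(v)\text{ for }r>0\},\\
I_{V}(\mu,\ve)&:=\{\phi\in I_{V}(\mu)\mid \phi(-v)=(-1)^{\ve}\phi(v)\}.
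\end{align*}
Restriction identifies $I_{V}(\mu)$ with the Fr\'echet space of smooth
functions on the unit sphere. The group $GL(V)$ acts by
$g\cdot\phi=\phi\circ g^{-1}$. By a \emph{functional} we mean a continuous
linear form. We write $(I_{V}(\mu,\ve)')^{H}$ for the space of $H$-invariant
functionals on $I_{V}(\mu,\ve)$.

For a real-linear map $Y\colon V\to V$, let $\p_{Y}$ be the vector field
$v\mapsto Yv$. Since
$\frac{d}{ds}(\phi\circ e^{sY})=\p_{Y}(\phi\circ e^{sY})$, every functional
$\Lambda$ on $I_{V}(\mu)$ satisfies
\begin{equation}
\label{infinitesimal}
\Lambda\circ\p_{Y}=0\quad\Longrightarrow\quad
\Lambda\text{ is invariant under }e^{Y}.
\end{equation}

Now let $V=\R^{N}$, and let $G$ and $Q$ be as in Theorem \ref{Main}. Then $Q$
is the stabilizer of a line or of a hyperplane. The automorphism
$g\mapsto{}^{t}g^{-1}$ exchanges the two cases, so we may assume that $Q$ is
the stabilizer of $\R e_{1}$. Write $qe_{1}=\alpha(q)e_{1}$ for $q\in Q$.
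The kernel $SL(N-1,\R)\ltimes\R^{N-1}$ of $\alpha$ is a perfect group. Hence
the one-dimensional representations of $Q$ are
\[
\chi_{\mu,\ve}:=|\alpha|^{-\mu}(\sgn\alpha)^{\ve}
\qquad(\mu\in\C,\ \ve\in\{0,1\}).
\]
The space $C^{\infty}(G/Q,\chi)$ consists of the $F\in C^{\infty}(G)$ with
$F(gq)=\chi(q)^{-1}F(g)$. Thus the formula $F(g)=\phi(ge_{1})$ identifies
$C^{\infty}(G/Q,\chi_{\mu,\ve})$ with $I_{V}(\mu,\ve)$.

\begin{Lemma}
\label{Frobenius}
If $H$ is a closed subgroup of $G$, then $(I_{V}(\mu,\ve)')^{H}$ embeds in
$\Hom_{G}(C^{\infty}(G/Q,\chi_{\mu,\ve}),C^{\infty}(G/H))$.
\end{Lemma}
\begin{proof}
For an invariant functional $\Lambda$, put
$(A\phi)(gH):=\Lambda(\phi\circ g)$. Since $I_{V}(\mu,\ve)$ is a smooth
representation, $A$ is a continuous $G$-map into $C^{\infty}(G/H)$.
Evaluation at $eH$ recovers $\Lambda$.
\end{proof}

\begin{Corollary}
\label{enlarge}
Let $V=W\oplus\R^{m}$ with $m\geq0$, and let $L$ be an algebraic subgroup of
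$SL(W)$. Define an algebraic subgroup of $G$ by
\[
H:=\left\{\begin{pmatrix}h&*\\0&g\end{pmatrix}\;\middle|\;
h\in L,\ g\in SL(m,\R)\right\},
\]
so that $H=L$ if $m=0$. Then, with $\PP(W)$ the set of real lines in $W$,
\begin{gather*}
\#(H\backslash G/Q)\leq\#(L\backslash\PP(W))+1,\\
\dim\Hom_{G}(C^{\infty}(G/Q,\chi_{\mu,\ve}),C^{\infty}(G/H))
\geq\dim(I_{W}(\mu,\ve)')^{L}.
\end{gather*}
\end{Corollary}
\begin{proof}
The block $*$ moves any line outside $W$ into $\R^{m}$, and $SL(m,\R)$ is
transitive on the lines of $\R^{m}$. This gives the first inequality.

The restriction map $I_{V}(\mu,\ve)\to I_{W}(\mu,\ve)$ is continuous and
$H$-equivariant, where $H$ acts on $W$ through $L$. It is onto: extend a
smooth function from the unit sphere of $W$ to that of $V$, and take its even
or odd part. So $(I_{W}(\mu,\ve)')^{L}$ embeds in $(I_{V}(\mu,\ve)')^{H}$,
and Lemma \ref{Frobenius} applies.
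\end{proof}

\section{Notation and integrals on the complex Euclidean space}
\label{Notation}
We view $\C^{3}$, with coordinates $(u,z,w)$, as a real vector space, and
write $I(\mu)$ for $I_{\C^{3}}(\mu)$. The symbols
$\p_{u},\p_{\ov{u}},\dots$ denote the Wirtinger derivatives, and $du$ is
Lebesgue measure on $\C$. Differentiation lowers the degree of homogeneity by
one, and multiplication by a coordinate or its conjugate raises it by one.
For $l\in\N$ and a smooth function $\phi$ on $\C^{3}\setminus\{0\}$, we put
\[
\phi_{l}(u):=\int_{0}^{2\pi}\phi(u,e^{i\theta},0)\,e^{-il\theta}\,d\theta,
\qquad
J_{l}(\phi):=\int_{\C}\phi_{l}(u)\,du .
\]

\begin{Lemma}
\label{J}
Suppose $l>\re\mu+2$. Then the integral $J_{l}$ converges on $I(\mu)$ and
defines a functional. It vanishes on each of the subspaces
\[
w\,I(\mu-1),\qquad \ov{w}\,I(\mu-1),\qquad
\p_{u}I(\mu+1),\qquad \p_{\ov{u}}I(\mu+1).
\]
\end{Lemma}
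\begin{proof}
Let $\phi\in I(\nu)$ and $|u|\geq1$. On the disc $|z|\leq1$, Taylor's formula
expresses $\phi(u,z,0)$ as a polynomial in $z,\ov{z}$ of degree less than $l$
plus a remainder. The polynomial contributes nothing to the $l$-th Fourier
coefficient. The remainder is bounded in terms of the derivatives of $\phi$
of order $l$, which are homogeneous of degree $\nu-l$. Therefore
\begin{equation}
\label{decay}
|\phi_{l}(u)|\leq C(\phi)\,(1+|u|)^{\re\nu-l},
\end{equation}
where $C$ is a continuous seminorm on $I(\nu)$. Such a bound is clear for
$|u|\leq1$ as well. The case $\nu=\mu$ gives convergence and continuity.

The first two subspaces consist of functions that vanish at $w=0$. For
$\psi\in I(\mu+1)$ we have $(\p_{u}\psi)_{l}=\p_{u}(\psi_{l})$. By Stokes'
theorem and \eqref{decay} with $\nu=\mu+1$, its integral over $|u|\leq R$ is
$O(R^{\re\mu+2-l})$, which tends to $0$ as $R\to\infty$. The same argument
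applies to $\p_{\ov{u}}$.
\end{proof}

\section{Proof of Theorem \ref{Main}}
\label{Construction}
For $a,b,t\in\C$ with $|t|=1$, consider the complex matrices
\[
h(a,b):=\begin{pmatrix}1&\ov{a}&b\\0&1&a\\0&0&1\end{pmatrix},
\qquad
k(t):=\begin{pmatrix}t^{2}&0&0\\0&t^{-1}&0\\0&0&t^{2}\end{pmatrix}.
\]
They satisfy
\[
h(a,b)h(a',b')=h(a+a',\,b+b'+\ov{a}a'),\qquad
k(t)h(a,b)k(t)^{-1}=h(t^{-3}a,b),
\]
so the products $k(t)h(a,b)$ form a group $L$. Among upper triangular complex
matrices $(g_{ij})$, it is defined by the equations
\[
|g_{22}|^{2}=1,\qquad g_{11}=g_{33}=\ov{g}_{22}^{\,2},\qquad
g_{12}\ov{g}_{11}=\ov{g}_{23}g_{22}.
\]
Its elements have real determinant $|\det_{\C}g|^{2}=1$. Thus $L$ is a real
algebraic subgroup of $SL(6,\R)$.

\begin{Proposition}
\label{orbits}
The group $L$ has three orbits on the real lines in $\C^{3}$.
\end{Proposition}
\begin{proof}
We have $h(a,b)(u,z,w)=(u+\ov{a}z+bw,\ z+aw,\ w)$. So the position of the
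last nonzero coordinate of a vector is $L$-invariant, and a suitable $h(a,b)$
makes the earlier coordinates zero. The $k(t)$ act transitively on the real
lines in each complex coordinate axis.
\end{proof}

We turn to the functionals. Consider the complex vector fields
\[
D:=\ov{z}\,\p_{w}+\ov{u}\,\p_{z},\qquad
X:=w\,\p_{z}+\ov{z}\,\p_{\ov{u}},
\]
both of which preserve $I(\mu)$. As operators, they satisfy
\begin{equation}
\label{commute}
[D,\ov{w}]=0,\qquad[D,\p_{u}]=0,\qquad
[D,X]=\ov{z}\,\p_{z}-\ov{z}\,\p_{z}=0.
\end{equation}
For $l\in\N$ with $l>\re\mu+2$, Lemma \ref{J} allows us to define a
functional on $I(\mu)$ by
\begin{equation}
\label{Lambda}
\Lambda_{l}(\phi):=J_{l}(D^{l}\phi)
=\int_{\C}\left(\int_{0}^{2\pi}(D^{l}\phi)(u,e^{i\theta},0)\,
e^{-il\theta}\,d\theta\right)du .
\end{equation}

\begin{Proposition}
\label{invariance}
Each $\Lambda_{l}$ is $L$-invariant.
\end{Proposition}
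\begin{proof}
The chain rule and a rotation of the variables of integration give
\[
D(\phi\circ k(t))=t\,(D\phi)\circ k(t),\qquad
J_{l}(\phi\circ k(t))=t^{-l}J_{l}(\phi).
\]
Hence $\Lambda_{l}$ is invariant under $k(t)$.

Every $h(a,c)$ is the exponential of a map
$Y\colon(u,z,w)\mapsto(\ov{a}z+bw,aw,0)$, namely with $b=c-|a|^{2}/2$. Its
vector field is
\[
\p_{Y}=aX+\ov{a}\,(\ov{w}\,\p_{\ov{z}}+z\,\p_{u})
+b\,w\,\p_{u}+\ov{b}\,\ov{w}\,\p_{\ov{u}}.
\]
By \eqref{infinitesimal}, it suffices to show that $\Lambda_{l}$ vanishes on
the image of each of these four terms. The last three map $I(\mu)$ into
\[
\K:=\ov{w}\,I(\mu-1)+\p_{u}I(\mu+1),
\]
because $z\,\p_{u}\phi=\p_{u}(z\phi)$ and $w\,\p_{u}\phi=\p_{u}(w\phi)$.
Now $D\K\subset\K$ by \eqref{commute}, and $J_{l}(\K)=0$ by Lemma \ref{J}.
So $\Lambda_{l}(\K)=0$. For the first term, put $\psi=D^{l}\phi$. Then
\eqref{commute} and Lemma \ref{J} give
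\[
\Lambda_{l}(X\phi)=J_{l}(X\psi)
=J_{l}\bigl(w\,\p_{z}\psi+\p_{\ov{u}}(\ov{z}\psi)\bigr)=0.\qedhere
\]
\end{proof}

\begin{Proposition}
\label{infinite}
For all $\mu\in\C$ and $\ve\in\{0,1\}$, the space
$(I_{\C^{3}}(\mu,\ve)')^{L}$ is infinite-dimensional.
\end{Proposition}
\begin{proof}
Let $j$ and $l$ range over the elements of $\N$ that exceed $\re\mu+2$ and
are congruent to $\ve$ modulo $2$. Put
\[
f_{j}:=w^{j}z^{2j}\,(|u|^{2}+|z|^{2}+|w|^{2})^{(\mu-3j)/2}
\ \in\ I_{\C^{3}}(\mu,\ve).
\]
Since $D$ is a derivation and $Dw=\ov{z}$, the restriction of
$D^{l}(w^{j}\psi)$ to $w=0$ is zero for $l<j$, and is $j!\,\ov{z}^{j}\psi$
for $l=j$. Hence $\Lambda_{l}(f_{j})=0$ for $l<j$, whereas
\[
\Lambda_{j}(f_{j})=2\pi\,j!\int_{\C}(1+|u|^{2})^{(\mu-3j)/2}\,du
=\frac{4\pi^{2}\,j!}{3j-\mu-2}\neq0.
\]
So the $\Lambda_{l}$ are linearly independent on $I_{\C^{3}}(\mu,\ve)$. They
are $L$-invariant by Proposition \ref{invariance}.
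\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Main}} for $N\geq6$]
Apply Corollary \ref{enlarge} to $L$, with $W=\C^{3}$ and $m=N-6$.
Proposition \ref{orbits} gives 1). Proposition \ref{infinite} gives 2'), and
hence 2).
\end{proof}

The remaining dimensions are handled by the same argument without the
variable $z$.

\begin{proof}[Proof of Theorem {\rm\ref{Main}} for $N=4,5$]
Let $W=\C^{2}$, with coordinates $(u,w)$, and put
\[
L_{0}:=\left\{\begin{pmatrix}t^{-1}&b\\0&t\end{pmatrix}\;\middle|\;
t,b\in\C,\ |t|=1\right\}\subset SL(4,\R).
\]
This algebraic group has two orbits on $\PP(W)$, given by $w\neq0$ and $w=0$.
For $\phi\in I_{W}(-2)$ and $l\in\N$, define
\[
E:=\ov{u}\,\p_{w},\qquad
J(\phi):=\int_{0}^{2\pi}\phi(e^{i\theta},0)\,d\theta,\qquad
M_{l}(\phi):=J(E^{l}\phi).
\]
Both $E$ and $J$ are invariant under $\diag(t^{-1},t)$, and so is $M_{l}$.

For $\psi\in I_{W}(-1)$, Euler's identity reads
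$u\p_{u}\psi+\ov{u}\p_{\ov{u}}\psi=-\psi$ on $w=0$. It yields
\[
2i\,(\p_{u}\psi)(e^{i\theta},0)
=\frac{d}{d\theta}\bigl(e^{-i\theta}\psi(e^{i\theta},0)\bigr).
\]
Thus $J$ vanishes on $\K_{0}:=\ov{w}\,I_{W}(-3)+\p_{u}I_{W}(-1)$. So does
$M_{l}$, because $E$ commutes with $\ov{w}$ and $\p_{u}$. The unipotent
elements of $L_{0}$ are generated by the vector fields
$b\,w\,\p_{u}+\ov{b}\,\ov{w}\,\p_{\ov{u}}$, which map $I_{W}(-2)$ into
$\K_{0}$. By \eqref{infinitesimal}, $M_{l}$ is $L_{0}$-invariant.

On $(uw)^{j}(|u|^{2}+|w|^{2})^{-j-1}\in I_{W}(-2,0)$, the functional $M_{l}$
takes the value $0$ for $l<j$ and $2\pi\,j!$ for $l=j$. Hence
$(I_{W}(-2,0)')^{L_{0}}$ is infinite-dimensional. Corollary \ref{enlarge},
applied to $L_{0}$ with $m=N-4$, gives 1) and 2) with $\chi=\chi_{-2,0}$.
\end{proof}

\begin{Remark}
\label{sign}
In the coordinates $(z_{1},z_{2},z_{3})$ of \cite{T1}, ours are
$(u,z,w)=(z_{1},\ov{z}_{2},z_{3})$. Tauchi's group for $n=3$ is then generated
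by the $h(a,b)$ and the circle $\diag(t,t^{-1},t)$, which fixes $D$. For that
group one needs $J_{0}$ in place of $J_{l}$ in \eqref{Lambda}. This integral
diverges in general for $\re\mu\geq-2$, which explains the analytic
continuation in \cite{T1}.

For every $n$, the group in the arXiv version of \cite{T1} also contains
$-1$. This element acts trivially on $C^{\infty}(G/H)$, and as $-1$ on
$C^{\infty}(G/Q,\chi_{\mu,1})$. For that group there is therefore no nonzero
intertwining operator when $\ve=1$, and the argument given there establishes
2') for the characters $\chi_{\mu,0}$. The group $L$ does not contain $-1$,
and Proposition \ref{infinite} covers both values of $\ve$.
\end{Remark}

\end{document}
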